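\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{Necessary and sufficient conditions for the light-tailed asymptotics of Markov chains of M/G/1 and GI/G/1 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the stationary tail probability vectors of a Markov chain of GI/G/1 type behave like $w(k)r^{-k}$ times a periodic vector, where $r>1$ and $w$ is regularly varying. If the jumps from the boundary decay geometrically faster than $r^{-k}$, we obtain a necessary and sufficient condition for every $w$. No root inside the domain of convergence, tilted moment, meromorphy or aperiodicity is assumed. We also give criteria for heavier boundary jumps, and an example showing that no regularity of the non-boundary blocks is then necessary. The main tool is a necessary and sufficient condition for the strong renewal theorem for matrix kernels, valid for all indices $\alpha\in[0,1]$. The endpoint $\alpha=0$ appears to be new even for scalars. The proof uses a quadratic inequality in place of local limit theorems.
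\end{abstract}

\section{Introduction}

We consider a Markov chain whose states are pairs of a level $k\in\{0,1,\dots\}$ and a phase. Each level has finitely many phases, and all levels $k\ge1$ have the same ones. The chain is of GI/G/1 type, that is, its transition matrix is
\[
T=\begin{pmatrix}
B(0)&B(1)&B(2)&B(3)&\cdots\\
B(-1)&A(0)&A(1)&A(2)&\cdots\\
B(-2)&A(-1)&A(0)&A(1)&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
It is of M/G/1 type if $A(k)$ and $B(k)$ vanish for $k\le-2$. Our only standing assumption is the following.

\begin{assumption}\label{as}
$T$ is stochastic, irreducible and positive recurrent, and $\sum_{k\in\Z}A(k)$ is irreducible (possibly substochastic).
\end{assumption}

Let $(x(0),x(1),\dots)$ be the stationary distribution, partitioned by level, and put $\ol x(k)=\sum_{l>k}x(l)$. Define
\[
A^*(z)=\sum_{k\in\Z}z^kA(k),\qquad B^*(z)=\sum_{k\ge1}z^kB(k),\qquad x^*(z)=\sum_{k\ge1}z^kx(k).
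\]
Let $r_A$ and $r_B$ be the suprema of the $z\ge1$ at which $A^*(z)$ and $B^*(z)$ are finite. For $z\ge1$, let $\delta(z)$ be the spectral radius of $A^*(z)$, with $\delta(z)=\infty$ if the series diverges.

\begin{defn}
Let $r>1$, and let $\{w(k);k\ge0\}$ be a positive regularly varying sequence. A sequence $\{d(k)\}$ of nonnegative vectors is \emph{of type $(r,w)$} if $r^kd(k)/w(k)-c(k)\to0$ for some periodic sequence $\{c(k)\}$ that is not identically zero.
\end{defn}

\begin{rem}\label{rem-tail}
Since $x(k)=\ol x(k-1)-\ol x(k)$, the sequence $\{\ol x(k)\}$ is of type $(r,w)$ if and only if $\{x(k)\}$ is. If $q(k)$ is the periodic limit for $x$, that for $\ol x$ is $\sum_{m\ge1}r^{-m}q(k+m)$.
\end{rem}

Geometric asymptotics for such chains were obtained by Falkenberg~\cite{Falk}, Takine~\cite{Taki}, Li and Zhao~\cite{LZ}, and Miyazawa and Zhao~\cite{MZ}, among others. Kimura, Daikoku, Masuyama and Takahashi~\cite{KDMT} studied the M/G/1 type by locating poles. Their main theorem shows that $\{\ol x(k)\}$ is of type $(\theta,1)$ if $\delta(\theta)=1$ for some $1<\theta<\min(r_A,r_B)$. For $\theta\ge r_B$ they assume that $B^*$ is meromorphic and obtain integer powers of $k$ as prefactors. Kimura, Masuyama and Takahashi~\cite{KMT17} extended the geometric formula to the GI/G/1 type, and gave formulae for cases in which the rate is set by $r_B$ or $r_A$. These results are sufficient conditions. To our knowledge, none covers a root $\theta=r_A$ at which $A^*$ has an infinite derivative.

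That case leads to renewal theory with infinite mean; see \cite{Kors,Keve} for scalar models. For step distributions with tail index $\alpha$, the scalar strong renewal theorem is due to Garsia and Lamperti~\cite{GL} and Erickson~\cite{Eric} when $\alpha>1/2$. Uchiyama~\cite{Uchi} weakened the hypothesis at $\alpha=1$, and Caravenna and Doney~\cite{CD} found the exact condition for $0<\alpha\le1/2$. At $\alpha=0$, Nagaev~\cite{Naga} gave a sufficient condition and Alexander and Berger~\cite{AB} a weaker necessary one. Sufficient conditions for operator kernels are in \cite{Goue,MT}.

This paper gives conditions that are both necessary and sufficient. In the range $r<r_B$ of the main theorem of \cite{KDMT}, Theorems~\ref{thm1} and \ref{thm3} characterize type $(r,w)$ for every regularly varying $w$, under Assumption~\ref{as} alone. In particular, a root $\theta=r_A$ can produce a prefactor of any index in $[-1,0]$, and we determine exactly when it does. Theorems~\ref{thm2} and \ref{thm3} also remove meromorphy from the cases $\theta\ge r_B$ of \cite{KDMT}.

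Section~\ref{sec2} collects preliminaries. Section~\ref{sec3} presents the results case by case and ends with what they leave open. Appendix~\ref{appA} proves the renewal theorem, Appendix~\ref{appB} contains the remaining proofs, and Appendix~\ref{appC} gives the example.

\section{Preliminaries}\label{sec2}

We write $\|X\|$ for the sum of the moduli of the entries of $X$, and $e$ for a column of ones. Phases are denoted by $\nu$ and $\xi$. Sequences are zero where they are not defined, $*$ is convolution, and $\mathsf I$ is its unit. We put $X^*(t)=\sum_kt^kX(k)$ and $\ol X(k)=\sum_{l>k}X(l)$. The letter $C$ denotes a positive constant that may change from line to line.

The index of $w$ is written $\alpha-1$, and $W(k)=\sum_{j=0}^kw(j)$. We use freely the uniform convergence theorem, Potter's bounds, Karamata's theorems and the monotone density theorem \cite[Chapter~1]{BGT}. In particular, $w(k+m)/w(k)$ and its reciprocal are at most $C(1+m)^C$ for $k,m\ge0$. If $W(k)\to\infty$, then $kw(k)/W(k)\to\alpha$ and $w^*(t)\sim\Gamma(1+\alpha)W(1/(1-t))$ as $t\uparrow1$.

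For nonnegative scalar sequences, $u\preceq u'$ means that there are $m_0$ and $\kappa\in(0,1)$ with $u(k)\le C\sum_{m\ge-m_0}\kappa^mu'(k+m)$ for all large $k$. This relation is transitive.

\subsection{Known results on the stationary distribution}

By a \emph{path} we mean a path of the Markov additive process with kernel $\{A(k)\}$. The following facts go back to \cite{GH,ZLB} and are collected in \cite[Sections~2.1 and 2.3]{KMT13}.

\begin{prop}\label{prop-RG}
There is a bounded sequence $\{L(m);m\ge0\}$ of nonnegative matrices, whose entries are sums of weights of paths with displacement $-m$, with the following properties. For $k\ge1$ put
\[
R(k)=\sum_{m\ge0}A(k+m)L(m),\qquad R_0(k)=\sum_{m\ge0}B(k+m)L(m).
\]
\begin{itemize}
\item[(a)] $x(k)=x(0)R_0(k)+\sum_{l=1}^{k-1}x(l)R(k-l)$ for $k\ge1$.
\item[(b)] For $|z|>1$, the matrix $\sum_mz^{-m}L(m)$ has an analytic inverse $K(z)$. If also $A^*(|z|)$ is finite, then $I-A^*(z)=(I-R^*(z))K(z)$.
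\item[(c)] For $k\ge1$, $[\sum_nR^{*n}(k)]_{\nu\xi}$ is the total weight of the paths from $(0,\nu)$ to $(k,\xi)$ that stay above level $0$ after time $0$.
\end{itemize}
\end{prop}

In the notation of \cite{KMT13}, $K(z)=(I-\Phi(0))(I-\widehat G(z))$. The factorization extends to $|z|=r_A$ by continuity. The balance equations read
\begin{equation}\label{bal}
x^*(z)(I-A^*(z))=\varphi(z):=x(0)B^*(z)-\sum_{l\ge1}\sum_{k\le0}z^kx(l)A(k-l).
\end{equation}

\begin{lem}\label{lem-r}
If $\{x(k)\}$ is of type $(r,w)$, then $\delta(r)\le1$. If moreover $W$ is bounded, then $\delta(r)<1$. If $W(k)\to\infty$ and $B^*(r)$ is finite, then $\delta(r)=1$.
\end{lem}

\begin{proof}
See Appendix~\ref{pf-r}.
\end{proof}

\subsection{The tilted Markov additive process and its period}

Suppose that $\delta(\theta)=1$ for some $\theta>1$; we allow $\theta=r_A$. Let $\mu$ and $v$ be positive left and right Perron--Frobenius eigenvectors of $A^*(\theta)$ with $\mu v=1$. Our conditions are stated in terms of
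\[
a(k)=\theta^k\mu A(k)v\quad(k\in\Z),\qquad \beta(k)=\theta^k\|B(k)\|\quad(k\ge1).
\]
Note that $a$ is a probability distribution and $a(k)=O(\theta^k)$ as $k\to-\infty$. In the proofs we use, for $k\ge1$,
\[
F(k)=\theta^kR(k),\qquad b(k)=\theta^kx(0)R_0(k),\qquad y(k)=\theta^kx(k),
\]
together with
\[
U=\sum_{n\ge0}F^{*n},\quad E=F^*(1),\quad s=K(\theta)v,\quad f(k)=\mu F(k)s,\quad g(k)=\|F(k)\|.
\]
Proposition~\ref{prop-RG} gives $\mu E=\mu$, $Es=s$ and
\begin{equation}\label{ren}
y=b+y*F=b*U,\qquad b(1)=y(1)>0,\qquad \|b(k)\|\le C\sum_{m\ge0}\theta^{-m}\beta(k+m).
\end{equation}

Since $E$ is not nilpotent, some path returns to its initial phase with a positive displacement. The period $\tau$ is the greatest common divisor of the displacements of such closed paths, of either sign. It does not depend on the initial phase, and there is an integer-valued function $p$ such that $[A(k)]_{\nu\xi}=0$ unless $k\equiv p(\xi)-p(\nu)\pmod\tau$ \cite[Appendix~B]{KDMT}. We call a matrix sequence with this property \emph{graded}. Thus $F$ and $U$ are graded.

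Below, $\omega$ ranges over the $\tau$th roots of unity, and $\Delta(\omega)=\mathrm{diag}(\omega^{-p(\nu)})$. The grading of paths gives $K(\theta\omega)\Delta(\omega)v=\Delta(\omega)s$. We define
\begin{equation}\label{Pi}
\Pi(k)=\sum_\omega\omega^{-k}\Delta(\omega)s\mu\Delta(\omega)^{-1},\quad\text{that is,}\quad
[\Pi(k)]_{\nu\xi}=\tau s_\nu\mu_\xi\one\{k\equiv p(\xi)-p(\nu)\}.
\end{equation}

\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(a)] $s\ge0$, $\mu s>0$, the eigenvalue $1$ of $E$ is simple, and $U$ is bounded.
\item[(b)] $g\preceq a\preceq f\preceq g$ and $\beta\preceq bs$.
\item[(c)] As $t\uparrow1$, $1-a^*(t)\sim f^*(1)-f^*(t)\ge(1-t)\mu s$ and $(1-a^*(t))U^*(t)\to s\mu$.
\item[(d)] For all large $k$, $[U(k)]_{\nu\xi}>0$ whenever $[\Pi(k)]_{\nu\xi}>0$.
\end{itemize}
\end{lem}

\begin{proof}
See Appendix~\ref{pf-basic}.
\end{proof}

\section{Main Results}\label{sec3}

Let $\sigma(k)=\sum_{j\in\Z}\min(j,k)a(j)$ and $\gamma(k)=w(k)/W(k)^2$. When $\alpha=0$, we call $n$ a \emph{window} for $k$ along a sequence of pairs $(k,n)$ if $k\to\infty$, $n=o(k)$ and $\liminf W(n)/W(k)>0$.

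\begin{defn}
Suppose $\delta(\theta)=1$. The sequence $w$ is \emph{admissible} if $W(k)\to\infty$, $0\le\alpha\le1$, and the following hold.
\begin{itemize}
\item[(C1)] $\displaystyle\lim_{k\to\infty}\frac{\sigma(k)W(k)}{k}=\frac1{\Gamma(1+\alpha)\Gamma(2-\alpha)}$.
\item[(C2)] $\displaystyle\lim_{\eps\downarrow0}\limsup_{k\to\infty}\frac1{w(k)}\sum_{n\ge0:\,W(n)<\eps W(k)}a(k-n)W(n)w(n)=0$.
\item[(C3)] If $\alpha=0$, then $\sum_{j=0}^{n-1}a(k-j)\sim n\gamma(k)$ whenever $n$ is a window for $k$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem-adm}
For $\alpha>1/2$, (C2) follows from (C1): the sum in it is $O(\eps^{2-1/\alpha}W(k)w(k)\ol a(\lfloor k/2\rfloor))$, and $\ol a=O(1/W)$. So $w\sim1/\sigma$ is admissible whenever $\sigma$ is slowly varying, which includes the case of a finite mean. For $0<\alpha<1$, (C1) says that $\ol a(k)\sim\sin(\pi\alpha)/(\pi\alpha W(k))$, and (C2) is the condition of Caravenna and Doney~\cite{CD}. For $\alpha=0$, Alexander and Berger~\cite[Theorem~1.3]{AB} proved in the scalar case that the relation in (C3) is necessary for \emph{some} $n=o(k)$. If $a$ is regularly varying with index $-1$, then $w\sim a/\ol a^{\,2}$ is admissible, in agreement with \cite{Naga}.
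\end{rem}

\begin{prop}[Strong renewal theorem]\label{srt}
Suppose $\delta(\theta)=1$ and $W(k)\to\infty$. Then
\begin{equation}\label{SRT}
U(k)=w(k)\{\Pi(k)+o(1)\}
\end{equation}
if and only if $w$ is admissible. If $0<\alpha\le1$, then {\rm(C1)} alone implies $U(k)\ge(1-o(1))w(k)\Pi(k)$.
\end{prop}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\subsection{Case of $\delta(r)=1$ and $B^*(r)<\infty$}

The condition on the boundary is
\begin{equation}\label{N}
\sum_{0\le n\le k/2}r^{k-n}\|B(k-n)\|\,w(n)=o(w(k)).\tag{N}
\end{equation}
It holds for every $w$ if $r<r_B$. For constant $w$, it holds as soon as $B^*(r)$ is finite.

\begin{thm}\label{thm1}
Suppose $r>1$, $B^*(r)$ is finite and $W(k)\to\infty$. If $\alpha=0$, suppose also that \eqref{N} holds. Then $\{\ol x(k)\}$ is of type $(r,w)$ if and only if
\begin{itemize}
\item[(i)] $\delta(r)=1$;
\item[(ii)] with $\theta=r$, some constant multiple of $w$ is admissible; and
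\item[(iii)] \eqref{N} holds.
\end{itemize}
In that case, with $w$ scaled to be admissible, $\ol x(k)=w(k)\theta^{-k}\{c(k)+o(1)\}$, where
\begin{equation}\label{c}
c(k)=\sum_\omega\omega^{-k}\,\frac{\varphi(\theta\omega)\Delta(\omega)v}{\theta\omega-1}\,\mu\Delta(\omega)^{-1}>0 .
\end{equation}
\end{thm}

\begin{proof}
Necessity is proved in Appendix~\ref{pf-nec}. Suppose that (i)--(iii) hold, with $w$ admissible. By \eqref{ren}, $b$ is summable, and \eqref{N} gives $\sum_{n\le k/2}\|b(k-n)\|w(n)=o(w(k))$. Hence the terms $j\ge k/2$ of $y(k)=\sum_jb(j)U(k-j)$ contribute $o(w(k))$. Applying \eqref{SRT} and dominated convergence to the other terms, we get
\[
\frac{y(k)}{w(k)}=(b*\Pi)(k)+o(1)=\sum_\omega\omega^{-k}b^*(\omega)\Delta(\omega)s\,\mu\Delta(\omega)^{-1}+o(1).
\]
Proposition~\ref{prop-RG} and \eqref{bal} give $x(0)R_0^*(z)K(z)=\varphi(z)$ for $1<|z|<\theta$, and for $|z|=\theta$ by continuity. Therefore $b^*(\omega)\Delta(\omega)s=\varphi(\theta\omega)\Delta(\omega)v$, and Remark~\ref{rem-tail} yields \eqref{c}. Finally, $b*\Pi$ is nonnegative and its mean over a period is $(b^*(1)s)\mu>0$. Thus $c(k)>0$.
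\end{proof}

\begin{coro}\label{cor}
Suppose $r>1$ and $B^*(r)$ is finite. Then $\{\ol x(k)\}$ is of type $(r,1)$ if and only if $\delta(r)=1$ and $\sum_{k\ge1}kr^kA(k)$ is finite. In that case $r^k\ol x(k)=c(k)/\sum_jja(j)+o(1)$.
\end{coro}

\begin{proof}
For constant $w$, (C2) and \eqref{N} are automatic. Condition (C1) holds for a multiple of $w$ exactly when $\sigma$ is bounded; its limit is then positive by Lemma~\ref{lem-basic}(c).
\end{proof}

\begin{rem}
For the M/G/1 type, $\varphi(z)=x(0)B^*(z)-x(1)A(-1)$. Our $A(k)$ is $A(k+1)$ in \cite{KDMT}, and Corollary~\ref{cor} recovers the leading term of Theorem~3.1 there. As an example of a new rate, if $\theta<r_B$ and $a(k)\sim C/(k\log^2k)$, then $\ol x(k)\sim c(k)\theta^{-k}/(Ck)$.
\end{rem}

\subsection{Case of $\delta(\theta)=1$ and $B^*(\theta)=\infty$}

Put
\[
Y(k)=\sum_{j=1}^k\beta(j)w(k-j),\qquad Y_\omega(k)=\sum_{j=1}^k(\theta\omega)^jx(0)B(j)w(k-j),
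\]
\[
Z(k)=\sum_\omega\omega^{-k}\,\frac{Y_\omega(k)\Delta(\omega)v}{\theta\omega-1}\,\mu\Delta(\omega)^{-1}.
\]

\begin{thm}\label{thm2}
Suppose $\delta(\theta)=1$, $w$ is admissible and $B^*(\theta)$ diverges.
\begin{itemize}
\item[(a)] If $\beta(k)=o(Y(k))$, then $\ol x(k)=\theta^{-k}\{Z(k)+o(Y(k))\}$, and every entry of $Z(k)$ lies between $Y(k)/C$ and $CY(k)$ for large $k$.
\item[(b)] Let $\widehat w$ be regularly varying. Then $\{\ol x(k)\}$ is of type $(\theta,\widehat w)$ if and only if $\beta(k)=o(Y(k))$ and $\{\theta^{-k}Z(k)\}$ is of type $(\theta,\widehat w)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $X$ be $Y$ or $Y_\omega$. Since $w(n+1)\sim w(n)$, for each $\eta>0$ there is $n_\eta$ with
\[
\|X(k+1)-X(k)\|\le\eta Y(k)+C_\eta\sum_{n\le n_\eta}\beta(k+1-n).
\]
Also $Y(k-n)=O(Y(k))$ for fixed $n$, so $X(k+1)-X(k)=o(Y(k+1))$. In particular $Y(k+1)\sim Y(k)$, and $Y(k+m)\le C\theta^{m/2}Y(k)$ for large $k$ and all $m\ge0$. By \eqref{ren}, $\|b(k)\|=o(Y(k))$ and $(\|b\|*w)(k)=O(Y(k))$. Hence \eqref{SRT} gives $y=b*(w\Pi)+o(Y)$.

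By \eqref{Pi} and the definition of $R_0$, $(b*(w\Pi))(k)$ equals
\[
\sum_\omega\omega^{-k}\sum_{m\ge0}(\theta\omega)^{-m}\Big[\sum_{j=m+1}^{k+m}(\theta\omega)^jx(0)B(j)w(k+m-j)\Big]L(m)\Delta(\omega)s\mu\Delta(\omega)^{-1}.
\]
The bracket has norm at most $CY(k+m)$. For fixed $m$ it equals $Y_\omega(k+m)+O(w(k))$. This is $Y_\omega(k)+o(Y(k))$, because $\sum_j\beta(j)=\infty$ forces $w(k)=o(Y(k))$. Dominated convergence and $K(\theta\omega)^{-1}\Delta(\omega)s=\Delta(\omega)v$ give
\[
y(k)=\sum_\omega\omega^{-k}Y_\omega(k)\Delta(\omega)v\,\mu\Delta(\omega)^{-1}+o(Y(k)).
\]
The formula follows from $\theta^k\ol x(k)=\sum_{m\ge1}\theta^{-m}y(k+m)$. The lower bound on $Z$ follows from $\sum_{m=1}^\tau y(k+m)=\tau Y_1(k)v\mu+o(Y(k))$, and the upper bound is clear.

(b) In view of (a), we need only show that type $(\theta,\widehat w)$ implies $\beta=o(Y)$. Let $h$ be a period of the limit of $y/\widehat w$. Multiply $y=b+y*F$ by $s$ and sum over $h$ consecutive levels. Fatou's lemma and $Es=s$ give $b(k)s=o(\widehat w(k))$. Hence $\beta=o(\widehat w)$ by Lemma~\ref{lem-basic}(b). Since $U$ is bounded, so is $w$, and thus
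\[
\|y(k)\|\le C\sum_{m\ge0}\theta^{-m}Y(k+m),\qquad Y(k+m)\le C(1+m)^C\Big\{Y(k)+\sum_{k<j\le k+m}\beta(j)\Big\}.
\]
It follows that $\sum_{m<h}\|y(k+m)\|\le CY(k)+o(\widehat w(k))$. So $\widehat w=O(Y)$ and $\beta=o(Y)$.
\end{proof}

\begin{rem}
If $\theta<r_A$, then $w$ may be taken constant, and the hypothesis of (a) is just $\beta(k)=o(\sum_{j\le k}\beta(j))$. This holds under the meromorphy assumption of \cite[Theorem~3.4]{KDMT}.
\end{rem}

\subsection{Case of $\delta(r)<1$}

Put $A_r(j)=r^jA(j)$ and $N_r=\sum_{n\ge0}A_r^{*n}$; both are summable over $\Z$. For $k\ge1$ let
\[
d(k)=x(0)B(k)+\sum_{1\le l\le k/2}x(l)A(k-l),\qquad \widehat x(k)=\frac{r^kx(k)}{w(k)},\qquad \widehat d(k)=\frac{r^kd(k)}{w(k)}.
\]

\begin{thm}\label{thm3}
Suppose $r>1$ and $\delta(r)<1$. Then $\widehat x$ is bounded if and only if $\widehat d$ is, and in that case
\begin{equation}\label{filt}
\widehat d=\widehat x-\widehat x*A_r+o(1),\qquad \widehat x=\widehat d*N_r+o(1).
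\end{equation}
Hence $\{\ol x(k)\}$ is of type $(r,w)$ if and only if $\{d(k)\}$ is. If $\max_{l\le k}w(l)=O(w(k))$, all of this holds with $x(0)B(k)$ in place of $d(k)$.
\end{thm}

\begin{proof}
The balance equation at level $k$ is
\begin{equation}\label{sub}
\widehat x(k)=\widehat d(k)+\sum_{j<k/2}\frac{w(k-j)}{w(k)}\,\widehat x(k-j)A_r(j).
\end{equation}
The ratio is bounded for $0\le j<k/2$. For $j<0$ it is at most $C(1+|j|)^C$, while $A_r(j)=O(r^j)$. So if $\widehat x$ is bounded, dominated convergence gives the first relation in \eqref{filt}, and convolution with $N_r$ gives the second. Convolution with a summable kernel preserves periodic sequences, and also bounded sequences that vanish at $+\infty$. The statement on types therefore follows once boundedness is settled.

Suppose $\widehat d$ is bounded. Decomposing at the last visit to level $0$ gives
\begin{equation}\label{green}
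r^kx(k)\le\sum_{j\ge1}r^jx(0)B(j)N_r(k-j).
\end{equation}
For $t<1$ close to $1$, $B^*(rt)$ is finite and $\delta(rt)<1$, so $x^*(rt)$ is finite. Let $\mu_r>0$ be a left Perron--Frobenius eigenvector of $A^*(r)$. Let $M(t)<\infty$ be the least constant with $t^k\widehat x(k)\le M(t)\mu_r$ for all $k$, and fix $\delta'\in(\delta(r),1)$. By \eqref{sub} and dominated convergence, there are $k_0$ and $t_0<1$ such that
\[
t^k\widehat x(k)\le(C+\delta'M(t))\mu_r\qquad(k\ge k_0,\ t_0\le t<1).
\]
After enlarging $C$, this holds for all $k$. Thus $M(t)\le C/(1-\delta')$, and we let $t\uparrow1$.

Finally, suppose $\max_{l\le k}w(l)=O(w(k))$. If $r^kB(k)=O(w(k))$, then $\widehat x$ is bounded by \eqref{green}, since $N_r(j)$ decays geometrically as $j\to-\infty$. If $\widehat x$ is bounded, the second term of $d(k)$ contributes $O(\sum_{j\ge k/2}\|A_r(j)\|)=o(1)$ to $\widehat d(k)$.
\end{proof}

\subsection{Remarks}

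By Lemma~\ref{lem-r}, Theorem~\ref{thm3} decides type $(r,w)$ whenever $W$ is bounded. Together with Theorem~\ref{thm1}, this completes the classification for $r<r_B$. The sufficiency part of Theorem~\ref{thm3} overlaps with \cite{KDMT,KMT17}. Its criterion involves the vectors $x(l)$, except in the case of its last sentence.

Two situations with $\delta(r)=1$ and $r=r_A=r_B$ are not decided here. In the first, $B^*(r)$ is finite, $\alpha=0$ and \eqref{N} fails. In the second, $B^*(r)$ diverges and no sequence is admissible. Appendix~\ref{appC} shows that in the second situation the tail can be exactly geometric however irregular $a$ is. So Theorem~\ref{thm1} and Corollary~\ref{cor} are false without the finiteness of $B^*(r)$. Finally, we obtain no rates of convergence; under the stronger hypotheses of \cite{KDMT}, the error bounds given there are sharper.

\appendix
\section{Asymptotics of the Matrix Renewal Sequence}\label{appA}

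This appendix proves Proposition~\ref{srt}. Put $\Omega(k)=w(k)\Pi(k)$. Differentiating $U^*=(I-F^*)^{-1}$ gives the classical identity
\begin{equation}\label{id}
kU(k)=\sum_{i+j+l=k}U(i)\,jF(j)\,U(l).
\end{equation}
We exploit the positivity of this quadratic form, in the spirit of the elementary Tauberian arguments based on Selberg's formula. Whenever $i$ and $l$ both occur in a sum below, $j$ stands for $k-i-l$.

\subsection{Consequences of the conditions}

We have
\[
\frac{1-a^*(t)}{1-t}=\sum_{j\ge0}t^j\ol a(j)-\sum_{j<0}t^j\sum_{l\le j}a(l).
\]
As $t\uparrow1$, the last sum has a finite limit, and the left side stays away from $0$ by Lemma~\ref{lem-basic}(c). By Karamata's Tauberian theorem, (C1) is therefore equivalent to
\begin{equation}\label{tau}
(1-a^*(t))\,w^*(t)\to1\qquad(t\uparrow1).
\end{equation}
Note that \eqref{tau} forces $W(k)=O(k)$, and so $\alpha\le1$. Assume \eqref{tau}. By Lemma~\ref{lem-basic}(c) and the Tauberian theorem,
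\begin{equation}\label{weak}
W(k)^{-1}\sum_{i\le k}X(i)\to s\mu\qquad\text{for }X=U\text{ and }X=\Omega.
\end{equation}

Let $\Lambda_k$ be the measure with mass $jf(j)W(k)/k$ at $j/k$. Its Laplace transform is the derivative of the concave function $u\mapsto W(k)\{f^*(1)-f^*(e^{-u/k})\}$, which tends to $u^\alpha/\Gamma(1+\alpha)$. Hence $\Lambda_k$ converges vaguely to the measure $\Lambda$ with transform $\alpha u^{\alpha-1}/\Gamma(1+\alpha)$, which is zero if $\alpha=0$. Since $g\preceq f$,
\begin{equation}\label{mom}
\sum_{j\le k}jg(j)=O(k/W(k)),\quad\text{and this sum is }o(k/W(k))\text{ if }\alpha=0.
\end{equation}
If $\alpha=0$, the monotone density theorem also gives $\ol f\sim1/W$. Then $\ol g=O(1/W)$, and
\begin{equation}\label{flat}
\sum_{N<j\le k}g(j)=o(1/W(k))\qquad\text{whenever }W(N)\sim W(k).
\end{equation}

\begin{lem}\label{lem-tr}
If {\rm(C2)} holds for one of $a,f,g$, it holds for all three. If $\alpha=0$, then {\rm(C3)} holds for $a$ if and only if it holds for $f$. In that case $\sum_{j<n}g(k-j)\le Cn\gamma(k)$ eventually along every sequence of windows, with $C$ independent of the sequence.
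\end{lem}

\begin{proof}
For large $k$ and $m\ge-m_0$, $W(n)<\eps W(k)$ implies $W(n)<2\eps W(k+m)$. By Potter's bounds, (C2) is therefore inherited under $\preceq$. So is the bound $Cn\gamma(k)$ on window sums: $n$ is a window for $k+m$ when $m\le\sqrt k$, and larger $m$ contribute $O(n\kappa^{\sqrt k})$.

Suppose that $a$ or $f$ satisfies (C3), and let $n$ be a window. Since $W$ is slowly varying, there is a window $n'=o(n)$. Hence $a(j)=O(n'\gamma(k))=o(n\gamma(k))$ uniformly for $k-n\le j\le k+\sqrt k$. With $A_\theta(j)=\theta^jA(j)$ and $\sum_m\theta^{-m}L(m)s=v$, we have
\[
\sum_{j<n}(f-a)(k-j)=\sum_{m\ge0}\theta^{-m}\mu\sum_{j<n}\{A_\theta(k+m-j)-A_\theta(k-j)\}L(m)s .
\]
At most $2m$ terms of the inner sum survive cancellation, and $\|A_\theta\|\le Ca$. So the right side is $o(n\gamma(k))$.
\end{proof}

\subsection{The main part of the quadratic form}

Fix $\eps\in(0,1/2)$, and put
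\[
I_k=\{i:\eps W(k)\le W(i)\le(1-\eps)W(k)\},\qquad
Q_k(X,X')=\frac1{kw(k)}\sum_{i,l\in I_k}X(i)\,jF(j)\,X'(l).
\]
Then $\min I_k\to\infty$ and $\max I_k<k$. If $\alpha=0$, then $\max I_k=o(k)$.

\begin{lem}\label{lem-bulk}
Suppose {\rm(C1)} and {\rm(C3)} hold.
\begin{itemize}
\item[(a)] For $0<\eta<1$ and large $k$, uniformly for $i\le k/2$ and for $i\in I_k$,
\[
\sum_{l:\,W(l)\ge\eta W(k)}w(l)\,jg(j)\le C_\eta\,kw(k)/W(k).
\]
\item[(b)] Each of $Q_k(U,\Omega)$, $Q_k(\Omega,U)$ and $Q_k(\Omega,\Omega)$ equals $\chi_\eps\Pi(k)+o(1)$, where $\chi_\eps\to1$ as $\eps\downarrow0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\alpha>0$, then $w(l)\le C_\eta w(k)$ in the sum, and \eqref{mom} applies. If $\alpha=0$, the same argument handles $l>k/4$. For $l\le k/4$, take a window $n$ with $W(n)\sim\eta W(k)/2$. Then $n=o(l)$ uniformly in the range of summation, so $w$ is asymptotically constant on blocks of $n$ consecutive values of $l$. Apply Lemma~\ref{lem-tr} to each block. For $i\le k/2$, $l_1\le l_2\le k/4$ and $W(l_1)\ge\eta W(k)$, we obtain uniformly
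\begin{equation}\label{block}
\sum_{l=l_1}^{l_2}w(l)\,jg(j)\le Ck\gamma(k)\{W(l_2)-W(l_1)+o(W(k))\},
\end{equation}
with $C$ independent of $\eta$. The one incomplete block is absorbed in the error term, since $lw(l)=o(W(l))$. This proves (a).

(b) Let $X$ be $U$ or $\Omega$, and put $\Omega_0(k)=w(k)s\mu$. Since $X$ and $F$ are graded,
\[
[Q_k(X,\Omega)]_{\nu\xi}=\tau\one\{k\equiv p(\xi)-p(\nu)\}\,[Q_k(X,\Omega_0)]_{\nu\xi}.
\]
So it suffices to show that $Q_k(X,\Omega_0)\to\chi_\eps s\mu$. The argument for $Q_k(\Omega,X)$ is the mirror image, with rows and columns exchanged.

\emph{Case $\alpha>0$.} Let $\rho(t)=\alpha t^{\alpha-1}$, and let $\rho_\eps$ be its restriction to $[\eps^{1/\alpha},(1-\eps)^{1/\alpha}]$. By \eqref{weak}, $W(k)^{-1}\sum_{i\le tk}X(i)\to t^\alpha s\mu$ uniformly on $[0,1]$. Also $w(l)/w(k)-(l/k)^{\alpha-1}\to0$ uniformly on $I_k$. Summation by parts gives, uniformly in $j\le k$,
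\[
\sum_{i,l\in I_k,\ i+l=k-j}X(i)w(l)=W(k)w(k)\{\alpha^{-1}(\rho_\eps*\rho_\eps)(1-j/k)\,s\mu+o(1)\}.
\]
The function $\rho_\eps*\rho_\eps$ is continuous. By \eqref{mom} and $\Lambda_k\to\Lambda$, the claim holds with $\chi_\eps=\alpha^{-1}(\rho_\eps*\rho_\eps*\Lambda)(1)$. Now $\Lambda$ is a multiple of $t^{-\alpha}dt$, or the unit mass at $0$ if $\alpha=1$. The function $\rho*\rho*\Lambda$ has transform $\alpha\Gamma(1+\alpha)u^{-\alpha-1}$, so it equals $\alpha t^\alpha$. Monotone convergence gives $\chi_\eps\to1$.

\emph{Case $\alpha=0$.} Write $Q_k(X,\Omega_0)=W(k)^{-1}\sum_iX(i)V(i)\mu$, where
\[
V(i)=\frac{W(k)}{kw(k)}\sum_{l\in I_k}w(l)\,jF(j)s\quad(i\in I_k),\qquad V(i)=0\quad(i\notin I_k).
\]
By (a), $V$ is bounded. Here $j\sim k$, so the block argument with (C3) for $f$ gives $\mu V(i)\to1-2\eps$ uniformly on $I_k$. Moreover $V(i+1)-V(i)\to0$ uniformly for $i,i+1\in I_k$. Indeed, shifting $l$ multiplies $w(l)$ by $1+o(1)$, and each of the two end terms is $O(w(l)n/W(k))=o(1)$, with $n$ as in (a) for $\eta=\eps$.

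Since $1$ is a simple eigenvalue of $E$, we can write
\[
V=\frac{s\,\mu V}{\mu s}+(I-E)V',
\]
where $V'$ is a fixed matrix times $V$. By \eqref{weak}, the first term contributes $(1-2\eps)^2s\mu$ in the limit. It remains to show that $\sum_iX(i)(I-E)V'(i)=o(W(k))$.

For $X=\Omega$ this holds because $w$ and $V'$ are asymptotically constant over a period, while $\Pi$ has mean $s\mu$ and $\mu(I-E)=0$. For $X=U$, the equation $U=\mathsf I+U*F$ shows that the sum equals
\[
\sum_{i\le k}U(i)\sum_{m\ge1}F(m)\{V'(i+m)-V'(i)\}.
\]
The terms $m>m_1$ contribute at most $CW(k)\ol g(m_1)$. For $m\le m_1$, the difference in braces is $o(1)$, except at $O(m_1)$ values of $i$. Since $U$ is bounded and $m_1$ is arbitrary, the sum is $o(W(k))$. Thus $\chi_\eps=(1-2\eps)^2$.
\end{proof}

\begin{lem}\label{lem-low}
If {\rm(C1)} and {\rm(C3)} hold, then $U(k)\ge(1-o(1))\Omega(k)$ and $\sum_{i\le k}\|U(i)-\Omega(i)\|=o(W(k))$.
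\end{lem}

\begin{proof}
Let $\ell(k)$ be the supremum of the $\lambda$ with $U(k)\ge\lambda\Omega(k)$. Suppose $\ell(i)\ge\lambda>0$ for all $i\in I_k$. Then $Q_k(U-\lambda\Omega,U-\lambda\Omega)\ge0$, so \eqref{id} gives
\[
U(k)/w(k)\ge Q_k(U,U)\ge\lambda Q_k(U,\Omega)+\lambda Q_k(\Omega,U)-\lambda^2Q_k(\Omega,\Omega).
\]
The positive entries of $\Pi$ take finitely many values. Hence Lemma~\ref{lem-bulk}(b) yields
\begin{equation}\label{ric}
\ell(k)\ge2\lambda(\chi_\eps-\eta_k)-\lambda^2(\chi_\eps+\eta_k),
\end{equation}
where $\eta_k\to0$ does not depend on $\lambda$.

First fix $\eps$ with $\chi_\eps>3/4$. By Lemma~\ref{lem-basic}(d), there is $k_0$ with $\ell(k)>0$ for $k\ge k_0$. Choose $k_1>k_0$ such that $I_k\subset[k_0,k)$ and $\eta_k\le1/20$ for $k\ge k_1$. Let $\lambda$ be the minimum of $1/2$ and $\ell(k_0),\dots,\ell(k_1)$. For $k\ge k_1$, the right side of \eqref{ric} is at least $\lambda$. By induction, $\ell(k)\ge\lambda$ for all $k\ge k_0$, so $\ell_\infty:=\liminf\ell(k)>0$.

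Suppose $\ell_\infty<1$. In \eqref{ric}, let $k\to\infty$, then $\lambda\uparrow\ell_\infty$, then $\eps\downarrow0$. We obtain $\ell_\infty\ge2\ell_\infty-\ell_\infty^2$, which is impossible. This proves the first claim. The negative part of $U-\Omega$ is thus $o(w)$, and the second claim follows from \eqref{weak}.
\end{proof}

Since (C3) is void for $\alpha>0$, Lemma~\ref{lem-low} contains the last sentence of Proposition~\ref{srt}. Now put $M_k=1+\max_{i<k}\|U(i)\|/w(i)$. We have
\[
Q_k(U,U)-Q_k(\Omega,\Omega)=Q_k(U-\Omega,U)+Q_k(\Omega,U-\Omega).
\]
By Lemmas~\ref{lem-bulk} and \ref{lem-low}, conditions (C1) and (C3) therefore imply
\begin{equation}\label{QUU}
Q_k(U,U)=\chi_\eps\Pi(k)+o(M_k).
\end{equation}

\subsection{Sufficiency}

Let $w$ be admissible, and put $J_k=U(k)/w(k)-Q_k(U,U)$. By \eqref{id}, $J_k$ is the contribution of the pairs $(i,l)\notin I_k^2$. We bound it in norm, so by symmetry we may assume $i\le l$. We use $\|U(l)\|\le M_kw(l)$ and $\sum_{i\le n}\|U(i)\|\le CW(n)$. For small $\eta$, each such pair is of one of three kinds.

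\begin{enumerate}
\item $W(l)<\eta W(k)$. Then $n=i+l$ satisfies $W(n)<C\eta W(k)$, and $\sum_{i\le n/2}\|U(i)\|w(n-i)\le CW(n)w(n)$. These pairs contribute at most
\[
\frac{CM_k}{w(k)}\sum_{n:\,W(n)<C\eta W(k)}g(k-n)W(n)w(n).
\]
\item $W(l)\ge\eta W(k)$ and $W(i)<\eps W(k)$. By Lemma~\ref{lem-bulk}(a), these contribute at most $C_\eta\eps M_k$.
\item $W(l)>(1-\eps)W(k)$. If $\alpha>0$, then $i\le k-l\le C\eps k$ for large $k$, and Lemma~\ref{lem-bulk}(a) gives the bound $C\eps^\alpha M_k$. If $\alpha=0$, use \eqref{block} for $l\le k/4$ and \eqref{mom} for $l>k/4$. This gives the bound $(C\eps+o(1))M_k$.
\end{enumerate}

Choose $\eta$ small using (C2) for $g$, and then choose $\eps$ small. With \eqref{QUU}, we find that for every $\eta'>0$ and all large $k$,
\[
\|U(k)/w(k)-\Pi(k)\|\le\eta'M_k .
\]
Taking $\eta'=1/2$ shows that $M_k$ is bounded, and \eqref{SRT} follows.

\subsection{Necessity}

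Assume \eqref{SRT}. Then $U^*(t)/w^*(t)\to s\mu$. By Lemma~\ref{lem-basic}(c), \eqref{tau} holds, and hence so do $\alpha\le1$ and (C1).

\emph{Condition {\rm(C3)}.} Let $\alpha=0$, and let $n,n'$ be windows for $k$. Choose $N=o(k)$ with $n+n'=o(N)$ and $W(N)\sim W(k)$. Put
\[
H(j)=(j/k)F(j)\one\{j>k/2\},\qquad \Xi=U*H*U .
\]
By \eqref{id}, $\Xi(k')=O(w(k))$ for all $k'\le k$. For $k-2N\le k'\le k$, the terms of \eqref{id} omitted from $\Xi(k')$ are of order $W(k)w(k)\sum_{j\le k}jg(j)=o(kw(k))$. Thus $\Xi(k')=w(k)\{\Pi(k')+o(1)\}$ uniformly in that range.

Let $e_n$ be the indicator of $\{0,\dots,n-1\}$, and put $\psi=\mu(\mathsf I-F)*e_n$ and $\psi'=(\mathsf I-F)s*e_{n'}$. Since $H=(\mathsf I-F)*\Xi*(\mathsf I-F)$,
\begin{equation}\label{dec}
(\mu Hs*e_n*e_{n'})(k)=(\psi*\Xi*\psi')(k).
\end{equation}
For $j\ge0$ we have $\psi(j)=\mu\ol F(j)-\mu\ol F(j-n)\one\{j\ge n\}$. From $\ol f\sim1/W$, $\ol g=O(1/W)$ and \eqref{flat}, we get
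\[
\sum_j\|\psi(j)\|=O\Big(\frac n{W(k)}\Big),\quad
\sum_{N<j\le k}\|\psi(j)\|=o\Big(\frac n{W(k)}\Big),\quad
\sum_{j\le N}\psi(j)s\sim\frac n{W(k)}.
\]
The same holds for $\psi'$, with $n'$ in place of $n$ and $\mu\psi'$ in place of $\psi s$. The total variation of $\psi$ is $O(1)$, and $\Pi-s\mu$ has bounded partial sums. So, uniformly in $m$,
\[
\sum_{j\le N}\psi(j)\Pi(m-j)=\sum_{j\le N}\psi(j)s\mu+O(1),
\]
and here $O(1)=o(n/W(k))$. Inserting these estimates in \eqref{dec} gives
\[
(f*e_n*e_{n'})(k)\sim nn'\gamma(k).
\]
Now take a window $n'=o(n)$. The sum $n'\sum_{j<n}f(k-j)$ lies between $(f*e_{n-n'}*e_{n'})(k)$ and $(f*e_{n+n'}*e_{n'})(k+n')$. This proves (C3) for $f$, and Lemma~\ref{lem-tr} transfers it to $a$.

\emph{Condition {\rm(C2)}.} Now \eqref{QUU} applies with $M_k$ bounded, so $J_k=(1-\chi_\eps)\Pi(k)+o(1)$. Fix $\nu$ with $s_\nu>0$, and let $k$ be a multiple of $\tau$. Suppose $[F(k-n)]_{\xi\xi'}s_{\xi'}>0$. By the grading, $[U(i)]_{\nu\xi}>0$ implies $[\Pi(n-i)]_{\xi'\nu}>0$. Hence \eqref{SRT} and \eqref{weak} give, for $n$ at least some constant $n_0$,
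\[
\sum_{i\le n/2}[U(i)]_{\nu\xi}[U(n-i)]_{\xi'\nu}\ge W(n)w(n)/C .
\]
Pairs with $W(i+l)<\eps W(k)$ lie outside $I_k^2$, and have $j\ge k/2$ when $\eps$ is small and $k$ is large. Therefore
\[
\frac1{w(k)}\sum_{n\ge n_0:\,W(n)<\eps W(k)}f(k-n)W(n)w(n)\le C[J_k]_{\nu\nu}\le C(1-\chi_\eps)+o(1).
\]
For general $k$, apply this with $2\eps$ at the multiple of $\tau$ in $[k+n_0,k+n_0+\tau)$. The shift also brings in the terms $n<n_0$. This gives (C2) for $f$, and hence for $a$. The proof of Proposition~\ref{srt} is complete.

\section{Proofs}\label{appB}

\subsection{Proof of Lemma \ref{lem-r}}\label{pf-r}

For $1\le z<r$, the vector $x^*(z)\ge x(1)>0$ is finite. The balance equations give $x^*(z)A^*(z)\le x^*(z)+e^{\mathrm t}$. By irreducibility, the entries of $x^*(z)$ have uniformly bounded ratios. Hence $A^*(z)$ stays bounded as $z\uparrow r$, and $A^*(r)$ is finite.

If $W(k)\to\infty$, then $\|x^*(z)\|\to\infty$. Any limit point $\mu'$ of $x^*(z)/\|x^*(z)\|$ is positive and satisfies $\mu'A^*(r)\le\mu'$. By \eqref{bal}, equality holds if $B^*(r)$ is finite.

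If $W$ is bounded, then $x^*(r)$ is finite. Since $x(k)\ge x(1)\sum_nR^{*n}(k-1)$, the series $\sum_nR^*(r)^n$ converges. By Proposition~\ref{prop-RG}(b), $I-A^*(r)$ has a nonnegative inverse, so $\delta(r)<1$. \qed

\subsection{Proof of Lemma \ref{lem-basic}}\label{pf-basic}

(a) By Proposition~\ref{prop-RG}(b), the kernel of $I-E$ is spanned by $s$. Since $\mu E=\mu>0$, the spectral radius of $E$ is $1$, so this kernel contains a nonzero nonnegative vector. As $\sum_m\theta^{-m}L(m)s=v>0$, we get $s\ge0$. Then $\mu s>0$, so the eigenvalue is simple. Induction on $U=\mathsf I+U*F$ gives $\mu U(k)\le\mu$.

(b) We have $g\preceq a$ because $L$ is bounded, and clearly $f\le Cg$. Choose $m_0$ with $\sum_{m\le m_0}L(m)s>0$. Then, for $k>m_0$,
\[
\sum_{m\le m_0}f(k-m)\ge\sum_{m\le m_0}\theta^{k-m}\mu A(k)L(m)s\ge a(k)/C .
\]
The same argument with $x(0)B(k)$ in place of $\mu A(k)$ gives $\beta\preceq bs$.

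(c) We have $1-a^*(t)=\mu(E-F^*(t))K(\theta t)v$ and $K(\theta t)v=s+O(1-t)$. Also $f^*(1)-f^*(t)\ge(1-t)\mu s$, because $f$ is supported on $k\ge1$. This gives the first claim.

Put $D(t)=A^*(\theta)-A^*(\theta t)$. Then $\mu D(t)v=1-a^*(t)$, and
\[
\|D(t)\|\le C\sum_ka(k)|1-t^k|\le C(1-a^*(t))+O(1-t)=O(1-a^*(t)).
\]
Split the space into the span of $v$ and the kernel of $\mu$. In this splitting, $I-A^*(\theta t)$ has corner entry $1-a^*(t)$ and off-diagonal blocks $O(1-a^*(t))$. Its remaining block tends to a nonsingular matrix. Taking the Schur complement gives $(1-a^*(t))(I-A^*(\theta t))^{-1}\to v\mu$. Now use $U^*(t)=K(\theta t)(I-A^*(\theta t))^{-1}$.

(d) Let $s_\nu>0$. By (c), $[U(k_0)]_{\nu\xi}>0$ for arbitrarily large $k_0$. The displacements of the closed paths at $\xi$ form a semigroup with greatest common divisor $\tau$, which contains some $n>0$. Modulo $n$ this semigroup is a group, so finitely many closed paths represent all multiples of $\tau$ modulo $n$. Take a path to $(k_0,\xi)$ as in Proposition~\ref{prop-RG}(c). Append one of these closed paths, and then any number of copies of the one with displacement $n$. If $k_0$ is large, all the resulting paths stay above level $0$. They reach $(k,\xi)$ for every large $k\equiv k_0\pmod\tau$. \qed

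\subsection{Proof of necessity in Theorem \ref{thm1}}\label{pf-nec}

Lemma~\ref{lem-r} gives (i). Put $\theta=r$ and write $y(k)=w(k)\{q(k)+o(1)\}$, where $q$ is periodic with mean $q_0\ne0$. From $y^*=b^*U^*$ and Lemma~\ref{lem-basic}(c),
\[
(1-a^*(t))w^*(t)\{q_0+o(1)\}\to(b^*(1)s)\mu>0 .
\]
After scaling $w$, we may therefore assume \eqref{tau}. Then $\alpha\le1$, (C1) holds and $q_0=(b^*(1)s)\mu$.

We prove \eqref{SRT} by Feller's method of subsequential limits. Since $y(k+1)\ge b(1)U(k)$ and $b(1)>0$, we have $U=O(w)$. Take any sequence $k_n\to\infty$ that is constant modulo the periods of $q$ and $\Pi$, and along which
\[
H(m)=\lim_nU(k_n+m)/w(k_n)
\]
exists for all $m\in\Z$. The sequence $H$ is bounded. Shift $q$ and $\Pi$ by $k_n$; we must show that $H=\Pi$. By Fatou's lemma, $q\ge b*H$.

If $\alpha>0$, then $H\ge\Pi$ by Proposition~\ref{srt}. Thus $q\ge b*H\ge b*\Pi$. The two ends are periodic with the same mean, so they are equal. As $b(1)>0$, we get $H=\Pi$.

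If $\alpha=0$, then \eqref{N} gives $q=b*H$. Fatou's lemma gives $H\ge H*F$ and $H\ge F*H$. Hence $q\ge q*F$, with equality because $q_0E=q_0$. As $b(1)>0$, it follows that $H=H*F$.

Consequently, for each $\nu$, the function $(m,\xi)\mapsto[H(m)]_{\nu\xi}/\mu_\xi$ is bounded and harmonic for the chain that moves from $(m,\xi)$ to $(m-j,\xi')$ with probability $\mu_{\xi'}[F(j)]_{\xi'\xi}/\mu_\xi$. By Lemma~\ref{lem-basic}(a), its phase process has the single closed class $\{\xi:s_\xi>0\}$. Observed at the visits to a phase $\xi_0$ of this class, its level is a random walk, whose span is $\tau$ by Lemma~\ref{lem-basic}(d). Bounded harmonic functions of a random walk with span $\tau$ are $\tau$-periodic, by the Choquet--Deny theorem \cite[Section~XI.9]{Fell}. Stopping at the first visit to $\xi_0$, we see that our function depends only on $m-p(\xi)$ modulo $\tau$.

Since $U$ is graded, $H$ thus has the form \eqref{Pi} with some vector $s'\ge0$ in place of $s$. Averaging $H\ge F*H$ over a period gives $s'\ge Es'$. Multiplying by $\mu$ shows that equality holds, so $s'$ is a multiple of $s$. Finally, $q_0=(b^*(1)s')\mu$ forces $s'=s$.

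Thus \eqref{SRT} holds and $q=b*\Pi$ in both cases, and Proposition~\ref{srt} gives (ii). By dominated convergence, the terms $j\le k/3$ of $\sum_jb(j)U(k-j)$ already give $w(k)\{q(k)+o(1)\}$. Hence
\[
\sum_{j>k/3}b(j)U(k-j)e=o(w(k)).
\]
By \eqref{SRT}, there is $n_0$ with $\sum_{m=n_0}^{n_0+\tau-1}U(n+m)e\ge w(n)s/C$ for all $n\ge0$. Summing the last display at the levels $k+m$, over these $m$, gives
\[
\sum_{n\le3k/5}b(k-n)s\,w(n)=o(w(k)).
\]
Since $\beta\preceq bs$, this implies \eqref{N}. \qed

\section{Example with a Divergent Boundary Series}\label{appC}

Fix $\theta>1$. Let $a$ be a probability distribution on $\{-1,0,1,\dots\}$ with unbounded support and
\[
(\theta-1)a(-1)=\sum_{j\ge1}(1-\theta^{-j})a(j).
\]
Any summable nonnegative sequence with unbounded support, multiplied by a small constant, can serve as $\{a(j);j\ge1\}$. Define a scalar chain of M/G/1 type by
\[
A(k)=\theta^{-k}a(k),\quad B(-1)=A(-1),\quad B(0)=1-a(-1),\quad B(k)=\theta^{-k}\sum_{j\ge k}a(j)\ \ (k\ge1).
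\]
Then $\sum_kA(k)=1$, $\sum_{k\ge1}B(k)=a(-1)$ and $\delta(\theta)=1$. For $k\ge1$,
\[
B(k)+\sum_{l\ge1}\theta^{-l}A(k-l)=\theta^{-k}\Big\{\sum_{j\ge k}a(j)+\sum_{j<k}a(j)\Big\}=\theta^{-k},
\]
and $B(0)+\theta^{-1}B(-1)=1$. Hence Assumption~\ref{as} holds and $x(k)=x(0)\theta^{-k}$ exactly.

If $\sum_jja(j)=\infty$, then $B^*(\theta)=\infty$. The tail is of type $(\theta,1)$, although the moment condition of Corollary~\ref{cor} fails. If in addition $\sigma$ is not regularly varying, then no sequence is admissible.

\begin{thebibliography}{99}\small
\bibitem{AB} K. S. Alexander and Q. Berger, Local limit theorems and renewal theory with no moments, \emph{Electron. J. Probab.} 21 (2016); arXiv:1603.05536.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.
\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, \emph{Electron. J. Probab.} 24 (2019); arXiv:1612.07635.
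\bibitem{Eric} K. B. Erickson, Strong renewal theorems with infinite mean, \emph{Trans. Amer. Math. Soc.} 151 (1970).
\bibitem{Falk} E. Falkenberg, On the asymptotic behaviour of the stationary distribution of Markov chains of M/G/1-type, \emph{Stochastic Models} 10 (1994).
\bibitem{Fell} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, \emph{Comment. Math. Helv.} 37 (1962/63).
\bibitem{Goue} S. Gou\"ezel, Correlation asymptotics from large deviations in dynamical systems with infinite measure, \emph{Colloq. Math.} 125 (2011).
\bibitem{GH} W. K. Grassmann and D. P. Heyman, Equilibrium distribution of block-structured Markov chains with repeating rows, \emph{J. Appl. Probab.} 27 (1990).
\bibitem{Keve} P. Kevei, Implicit renewal theory in the arithmetic case, \emph{J. Appl. Probab.} 54 (2017); arXiv:1609.07339.
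\bibitem{KDMT} T. Kimura, K. Daikoku, H. Masuyama and Y. Takahashi, Light-tailed asymptotics of stationary tail probability vectors of Markov chains of M/G/1 type, \emph{Stochastic Models} 26 (2010); revised version, arXiv:1110.4457.
\bibitem{KMT13} T. Kimura, H. Masuyama and Y. Takahashi, Subexponential asymptotics of the stationary distributions of GI/G/1-type Markov chains, \emph{Stochastic Models} 29 (2013); revised version, arXiv:1410.5554.
\bibitem{KMT17} T. Kimura, H. Masuyama and Y. Takahashi, Light-tailed asymptotics of GI/G/1-type Markov chains, \emph{J. Ind. Manag. Optim.} 13 (2017).
\bibitem{Kors} D. A. Korshunov, The critical case of the Cram\'er--Lundberg theorem on the asymptotic tail behavior of the maximum of a negative drift random walk, \emph{Siberian Math. J.} 46 (2005).
\bibitem{LZ} Q.-L. Li and Y. Q. Zhao, Light-tailed asymptotics of stationary probability vectors of Markov chains of GI/G/1 type, \emph{Adv. Appl. Probab.} 37 (2005).
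\bibitem{MT} I. Melbourne and D. Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, \emph{Invent. Math.} 189 (2012).
\bibitem{MZ} M. Miyazawa and Y. Q. Zhao, The stationary tail asymptotics in the GI/G/1-type queue with countably many background states, \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{Naga} S. V. Nagaev, The renewal theorem in the absence of power moments, \emph{Theory Probab. Appl.} 56 (2012).
\bibitem{Taki} T. Takine, Geometric and subexponential asymptotics of Markov chains of M/G/1 type, \emph{Math. Oper. Res.} 29 (2004).
\bibitem{Uchi} K. Uchiyama, A renewal theorem for relatively stable variables, \emph{Bull. London Math. Soc.} 52 (2020); arXiv:1911.10889.
\bibitem{ZLB} Y. Q. Zhao, W. Li and W. J. Braun, Censoring, factorizations, and spectral analysis for transition matrices with block-repeating entries, \emph{Methodol. Comput. Appl. Probab.} 5 (2003).
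\end{thebibliography}

\end{document}
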